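\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[linktocpage]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\real}{\textup{Re}\,}
\newcommand{\imag}{\textup{Im}\,}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Bernstein--Markov inequalities on the Hamming cube via analytic families of multilinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the Laplacian on $\{-1,1\}^n$ and let $f$ be a function of degree at most $d$. We prove that
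\[
\|Lf\|_{L^p}\le 4p\,d\,\|f\|_{L^p},\qquad p=6,10,14,\dots,
\]
which answers, for these exponents, a question of Eskenazis and Ivanisvili. For the other even integers $p$ the same estimate holds with an extra factor of order $\log d$, and of order $\sqrt{\log d}$ when $p=4,12,20,\dots$. Hence the optimal power of $d$ equals $1$ for every even $p$. We also lower the best known power of $d$ for every real $p>3$. Our main lemma controls an analytic family of bilinear operators on vertical lines by pairing the four arguments of its squared norm in two different ways. As an application we obtain a dimension-free discrete form of Freud's gradient inequality.
\end{abstract}

\section{Introduction}\label{sec1}

Inequalities that bound the derivative of a polynomial in terms of its degree are basic tools in approximation theory, probability, and the analysis of Boolean functions. The classical ones, due to Bernstein, Markov, and Freud, deal with one variable. When there are many variables, the issue is whether the constants can be made independent of their number.

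This article studies that issue on the Hamming cube $\{-1,1\}^n$ with the uniform probability measure. Let $L$ be the discrete Laplacian and let $\Lambda(p,d)$ be the least constant such that
\begin{equation}\label{eq:def}
\|Lf\|_{L^p}\le \Lambda(p,d)\,\|f\|_{L^p}
\end{equation}
for all $n$ and all complex-valued $f$ of degree at most $d$. Testing on a monomial gives $\Lambda(p,d)\ge d$, and equality holds when $p=2$. Eskenazis and Ivanisvili \cite{EI1,EI2} asked whether Freud's inequality has a dimension-free counterpart on the cube. For $2\le p<\infty$ this amounts to the bound
\begin{equation}\label{eq:question}
\Lambda(p,d)\le C_p\,d .
\end{equation}
They proved that
\begin{equation}\label{eq:EI}
\Lambda(p,d)\le C\,d^{\,\alpha_p},\qquad \alpha_p=1+\frac2\pi\arcsin\Big|1-\frac2p\Big| ;
\end{equation}
see \cite{EI2}, together with \cite{IN} for $3/2<p<3$. The exponent $\alpha_p$ exceeds $1$ for all $p\ne2$ and tends to $2$ as $p\to\infty$. To our knowledge, \eqref{eq:EI} is the best available bound for $2<p<\infty$, and \eqref{eq:question} was not known for any $p\neq 2$.

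We prove \eqref{eq:question} for every $p\equiv2\pmod 4$. For the remaining even integers we show that
\[
\Lambda(p,d)\le
\begin{cases}
C_p\,d\,\sqrt{\log(ed)}&\text{if }p\equiv4\pmod 8,\\
C_p\,d\,\log(ed)&\text{if }p\equiv0\pmod 8.
\end{cases}
\]
For real $p\ge2$ we replace $\alpha_p$, at the cost of at most one logarithm, by
\begin{equation}\label{eq:beta}
\beta_p=1+\frac2\pi\arcsin\frac{\textup{dist}(p,2\ZZ)}{p}.
\end{equation}
One has $\beta_p<\alpha_p$ for all $p>3$, and $\beta_p\le1+1/p$. The precise statement is Theorem~\ref{thm:main}. We do not settle \eqref{eq:question} in full. It remains open for every $p>2$ that is not congruent to $2$ modulo $4$, and we gain nothing over \eqref{eq:EI} when $2<p\le3$.

The method comes from the work of Grafakos and Ouhabaz \cite{GO} on multilinear Stein interpolation. One embeds a multilinear operator in an analytic family, bounds the family on vertical lines, where imaginary powers appear, and transfers the bounds to the real axis using the log-subharmonicity of the norm. Our bounds on vertical lines hold only for polynomials of bounded degree, so we use this principle directly rather than the theorem of \cite{GO}.

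The closest earlier result is due to Kosov \cite{Kosov}, who obtained the sharp inequality for even $p$ in Gauss space and for certain products of measures with densities. We credit to that work the idea of exploiting even exponents through integer powers of $f$. See \cite{CCLZ} and the references in \cite{Counter} for later progress in Gauss space. Gaussian estimates do not transfer to the cube, where there is no chain rule and an even power of $f$ does not detect changes of sign: the square of a monomial is constant. Most of our work goes into this difficulty. On the cube, Domelevo et al.\ \cite{DDF} obtained a bound linear in $d$ with $\|f\|_{L^p}$ replaced by $\|f\|_{L^2}^{1-\theta}\|f\|_{L^{p+\varepsilon}}^{\theta}$. The companion problem for functions without low frequencies is the heat smoothing conjecture of Mendel and Naor \cite{MN}, which we do not treat. For it, see \cite{Counter} and a preprint of Cortooms \cite{Cor}, which we know only through \cite{Counter}.

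Section~\ref{sec2} contains some elementary estimates and Section~\ref{sec3} the main theorem. In Section~\ref{sec4} we deduce bounds for the discrete gradient. For instance, $\|\nabla f\|_{L^p}\le4\sqrt{pd}\,\|f\|_{L^p}$ when $p\equiv2\pmod4$. The facts we need about log-subharmonic functions are collected in Section~\ref{sec5} (Appendix).

\section{Some preliminary estimates}\label{sec2}

In what follows $\mu$ is the uniform probability measure on $\{-1,1\}^n$ and $d\ge1$ is an integer. For $A\subset\{1,\dots,n\}$ let $W_A(x)=\prod_{j\in A}x_j$. Every complex-valued function on the cube has an expansion $f=\sum_A\widehat f(A)W_A$, and $\Pd_d$ denotes the space of those with $\widehat f(A)=0$ for $|A|>d$. This space is stable under complex conjugation, and $\Pd_d\cdot\Pd_{d'}\subset\Pd_{d+d'}$. We set
\[
Lf=\sum_A|A|\,\widehat f(A)W_A,\qquad
\partial_Sf=\sum_{A\supset S}\widehat f(A)W_{A\setminus S},\qquad
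|\nabla f|^2=\sum_{j=1}^n|\partial_{\{j\}}f|^2 .
\]
Let $x^j$ be the point $x$ with its $j$th coordinate reversed. Then $Lf(x)=\frac12\sum_j(f(x)-f(x^j))$. For $1<p<\infty$ define
\[
\En_p(f)=\int Lf\;\overline f\,|f|^{p-2}\,d\mu ,
\]
where $\overline a|a|^{p-2}$ is read as $0$ at $a=0$. By symmetry,
\begin{equation}\label{eq:edges}
\En_p(f)=\frac14\sum_{j=1}^n\int Q_p\big(f(x),f(x^j)\big)\,d\mu(x),
\end{equation}
where $Q_p(a,b)=(a-b)\big(\overline a|a|^{p-2}-\overline b|b|^{p-2}\big)$.

Given an integer $m\ge1$, we put
\[
f^{[m]}=
\begin{cases}
f\,|f|^{m-1}&\text{if $m$ is odd},\\
f^2\,|f|^{m-2}&\text{if $m$ is even}.
\end{cases}
\]
This is a product of $m$ factors, each equal to $f$ or $\overline f$. Thus $f^{[m]}\in\Pd_{md}$ when $f\in\Pd_d$, and $|f^{[m]}|=|f|^m$.

Part (a) of the first lemma is the estimate of Liskevich and Perelmuter \cite{LP}. Parts (b) and (c) say that every $f^{[m]}$ controls the imaginary part of $\En_p(f)$, while for odd $m$ it controls the real part as well.

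\begin{lemma}\label{lem:powers}
Let $m\ge1$ be an integer, $m<p<\infty$, $r=p/m$, and $\delta=1-2/r$. For every function $f$ on the cube the following hold.
\begin{enumerate}
\item[\textup{(a)}] $\En_p(f)$ lies in the closed sector $|\arg z|\le\arcsin|1-2/p|$.
\item[\textup{(b)}] $(1-\delta^2)\,|\imag\En_p(f)|\le\real\En_r(f^{[m]})$.
\item[\textup{(c)}] If $m$ is odd, then $(1-\delta^2)\,|\En_p(f)|\le\sqrt5\,\real\En_r(f^{[m]})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:edges} it suffices to prove the same assertions for $Q_p(a,b)$ and $Q_r(a^{[m]},b^{[m]})$. By continuity we may assume $ab\ne0$. Write $|a|^p=\varrho e^{v}$, $|b|^p=\varrho e^{-v}$, and $\varphi=\arg(a\overline b)$. For $|\kappa|<1$ set
\[
R_\kappa(\varphi)=\cosh v-\cosh(\kappa v)\cos\varphi,\qquad I_\kappa(\varphi)=\sinh(\kappa v)\sin\varphi .
\]
With $\kappa=1-2/p$, expanding the products gives
\[
Q_p(a,b)=2\varrho\big(R_\kappa(\varphi)+iI_\kappa(\varphi)\big),\qquad
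\real Q_r(a^{[m]},b^{[m]})=2\varrho\,R_\delta(k\varphi),
\]
where $k=1$ if $m$ is odd and $k=2$ if $m$ is even.

Part (a) is clear if $\kappa=0$. Otherwise, the Cauchy--Schwarz inequality and the bound $|\sinh(\kappa v)|\le|\kappa||\sinh v|$ yield
\[
\cosh(\kappa v)\cos\varphi+\frac{\sqrt{1-\kappa^2}}{|\kappa|}\,|I_\kappa(\varphi)|
\le\Big(1+\frac{\sinh^2(\kappa v)}{\kappa^2}\Big)^{1/2}\le\cosh v .
\]
This says that $\sqrt{1-\kappa^2}\,|I_\kappa|\le|\kappa|R_\kappa$, which is (a).

Next, $0\le\cosh(\kappa v)-1\le\kappa^2(\cosh v-1)\le\kappa^2R_0(\psi)$ for every real $\psi$. Therefore
\begin{equation}\label{eq:RR}
(1-\kappa^2)R_0(\psi)\le R_\kappa(\psi)\le2R_0(\psi),
\end{equation}
and the same is true with $\delta$ in place of $\kappa$. By Cauchy--Schwarz again, $|\cos\varphi|+|\sinh v||\sin\varphi|\le\cosh v$. Since $|\cos\varphi|$ dominates both $\cos\varphi$ and $\cos2\varphi$, we get
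\begin{equation}\label{eq:IR}
|I_\kappa(\varphi)|\le\cosh v-|\cos\varphi|\le R_0(k\varphi),\qquad k=1,2 .
\end{equation}
Now (b) follows from \eqref{eq:IR} and \eqref{eq:RR}. When $k=1$ these two inequalities also give $|R_\kappa+iI_\kappa|\le\sqrt5\,R_0(\varphi)$, and (c) follows.
\end{proof}

The next lemma converts bounds on $\En_p$ into bounds on $L$. Part (a) is the classical argument of Bohnenblust and Karlin \cite{BK}. In part (b) we interpolate from the imaginary axis, as is done with imaginary powers in \cite[Section 4]{GO}.

\begin{lemma}\label{lem:range}
Let $1<p<\infty$ and $b\ge d$, and let $\|\cdot\|$ denote the operator norm on $\Pd_d\subset L^p$.
\begin{enumerate}
\item[\textup{(a)}] If $|\En_p(f)|\le b\|f\|_{L^p}^p$ for all $f\in\Pd_d$, then $\|L\|\le eb$.
\item[\textup{(b)}] If $|\imag\En_p(f)|\le b\|f\|_{L^p}^p$ for all $f\in\Pd_d$, then $\|L\|\le e^6\,b\log(eb)$.
\end{enumerate}
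\end{lemma}

\begin{proof}
The operators $e^{zL}$, $z\in\CC$, preserve $\Pd_d$, and for real $s$
\begin{equation}\label{eq:flow}
\frac{d}{ds}\big\|e^{szL}f\big\|_{L^p}^p=p\,\real\big(z\,\En_p(e^{szL}f)\big).
\end{equation}
In case (a) this gives $\|e^{zL}\|\le e^{b|z|}$. Cauchy's estimate on the circle $|z|=1/b$ then yields the claim.

In case (b), identity \eqref{eq:flow} and the relation $e^{2\pi iL}=I$ give
\[
\|e^{iyL}\|\le e^{b\min(|y|,\pi)},\qquad y\in\RR .
\]
The function $z\mapsto e^{-dz}e^{zL}$ is analytic and bounded in the right half-plane. By Lemma~\ref{lem:poisson}, for $0<t\le1$,
\begin{align*}
\log\|e^{tL}\|&\le dt+\frac{2b}{\pi}\int_0^\infty\frac{t\min(y,\pi)}{t^2+y^2}\,dy\\
&\le dt+\frac{bt}{\pi}\Big(\log\Big(1+\frac{\pi^2}{t^2}\Big)+2\Big)
\le bt\Big(3+\log\frac1t\Big).
\end{align*}
If $|z|\le t$, write $e^{zL}=e^{i(\imag z)L}\,e^{-(t-\real z)L}\,e^{tL}$. The middle factor is a contraction by \eqref{eq:flow} and Lemma~\ref{lem:powers}(a). Hence $\log\|e^{zL}\|\le bt(4+\log\frac1t)$. For $t=1/(b\log(eb))$ the right side is at most $6$, and we conclude by Cauchy's estimate on the circle $|z|=t$.
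\end{proof}

We shall also use Bonami's inequality \cite{Bonami}.

\begin{proposition}\label{prop:bonami}
For every real-valued $f\in\Pd_d$ one has $\|f\|_{L^4}\le3^{d/2}\|f\|_{L^2}$.
\end{proposition}

\section{Analytic families of multilinear operators on polynomials of bounded degree}\label{sec3}

We begin with a two-parameter deformation of the pointwise product.

\begin{definition}\label{def:Pi}
For nonzero $\lambda,\rho\in\CC$ let $\Pi_{\lambda,\rho}$ be the bilinear operator determined by
\[
\Pi_{\lambda,\rho}(W_A,W_{A'})=\lambda^{|A\cap A'|}\,\rho^{|A\sd A'|}\,W_{A\sd A'} ,
\]
where $\sd$ denotes the symmetric difference.
\end{definition}

Thus $\Pi_{1,1}(f,g)=fg$, and $\Pi_{\lambda,\rho}$ maps $\Pd_d\times\Pd_d$ into $\Pd_{2d}$. Checking on pairs of monomials, one finds
\begin{equation}\label{eq:Pi}
\Pi_{\lambda,\rho}=\rho^L\,\Pi_{\lambda,1},\qquad
\Pi_{\lambda,1}(f,g)=\sum_S(\lambda-1)^{|S|}\,\partial_Sf\;\partial_Sg .
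\end{equation}
The parameter $\lambda$ detects the full gradient, changes of sign included. The argument of $\rho$ has no effect on the $L^2$ norm. The following lemma shows that the argument of $\lambda$ has only a second-order effect when $\rho^2<|\lambda|$.

\begin{lemma}\label{lem:main}
Let $f\in\Pd_d$ be real-valued, let $\rho>0$ and $l>\rho^2$. Then for all $y\in\RR$,
\[
\big\|\Pi_{le^{iy},\rho}(f,f)\big\|_{L^2}^2\le
\exp\Big(\frac{d\,y^2}{2\log(l/\rho^2)}\Big)\,\big\|\Pi_{l,\rho}(f,f)\big\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Put $\lambda=le^{iy}$ and $\sigma=\rho^2$. By Parseval's identity,
\begin{equation}\label{eq:four}
\big\|\Pi_{\lambda,\rho}(f,f)\big\|_{L^2}^2=
\sum_{A_1\sd A_2=A_3\sd A_4}\lambda^{|A_1\cap A_2|}\,\overline\lambda^{\,|A_3\cap A_4|}\,\sigma^{|A_1\sd A_2|}\prod_{i=1}^4\widehat f(A_i).
\end{equation}
This sum arose by pairing $(A_1,A_2)$ with $(A_3,A_4)$. We now pair $(A_1,A_3)$ with $(A_2,A_4)$. The constraint in \eqref{eq:four} says that $A_1\sd A_3$ and $A_2\sd A_4$ are the same set, which we call $S$.

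The weight in \eqref{eq:four} is a product over the coordinates $j$. If $\epsilon_i\in\{0,1\}$ indicates whether $j\in A_i$, the $j$th factor is
\[
\lambda^{\epsilon_1\epsilon_2}\,\overline\lambda^{\,\epsilon_3\epsilon_4}\,\sigma^{|\epsilon_1-\epsilon_2|}.
\]
We view it as a matrix with rows indexed by $(\epsilon_1,\epsilon_3)$ and columns by $(\epsilon_2,\epsilon_4)$. For $j\notin S$ the indices run over $00,11$, and for $j\in S$ they run over $10,01$. The two matrices are, respectively,
\[
E=\begin{pmatrix}1&\sigma\\ \sigma&l^2\end{pmatrix}
\qquad\text{and}\qquad
O_y=\begin{pmatrix}le^{iy}&\sigma\\ \sigma&le^{-iy}\end{pmatrix}.
\]
Let $\xi_S\in(\CC^2)^{\otimes n}$ be the real vector whose entries are the numbers $\widehat f(A_1)\widehat f(A_3)$ with $A_1\sd A_3=S$. It vanishes if $|S|>2d$. Then \eqref{eq:four} equals
\[
\sum_{|S|\le2d}\big\langle(E^{\otimes S^c}\otimes O_y^{\otimes S})\,\xi_S,\xi_S\big\rangle .
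\]

The matrix $E$ does not depend on $y$. Both $E$ and $O_0$ are positive definite, since $l>\sigma$. Set
\[
U=O_0^{-1/2}O_yO_0^{-1/2},\qquad
\eta_S=\big((E^{1/2})^{\otimes S^c}\otimes(O_0^{1/2})^{\otimes S}\big)\xi_S .
\]
The term with index $S$ is $\langle(I\otimes U^{\otimes S})\eta_S,\eta_S\rangle$, whose modulus is at most $\|U\|^{|S|}|\eta_S|^2$. For $y=0$ this term equals $|\eta_S|^2$. As $\det U=1$, we have $\|U\|\ge1$, and so
\begin{equation}\label{eq:U2d}
\big\|\Pi_{\lambda,\rho}(f,f)\big\|_{L^2}^2\le\|U\|^{2d}\,\big\|\Pi_{l,\rho}(f,f)\big\|_{L^2}^2 .
\end{equation}

It remains to compute $\|U\|$. In the orthonormal basis $(1,\pm1)/\sqrt2$,
\[
U=\begin{pmatrix}a&ic\\ ic&b\end{pmatrix},\qquad
a=\frac{l\cos y+\sigma}{l+\sigma},\quad b=\frac{l\cos y-\sigma}{l-\sigma},\quad
c=\frac{l\sin y}{\sqrt{l^2-\sigma^2}} .
\]
Its singular values are $e^{h}$ and $e^{-h}$ for some $h\ge0$. Since $ab+c^2=1$,
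\[
(2\sinh h)^2=a^2+b^2+2c^2-2=(a-b)^2 .
\]
Moreover,
\[
a-b=\frac{2l\sigma(1-\cos y)}{l^2-\sigma^2}=\frac{1-\cos y}{\sinh\log(l/\sigma)}\le\frac{y^2}{2\log(l/\sigma)} .
\]
Therefore $\log\|U\|=h\le\sinh h\le y^2/(4\log(l/\sigma))$. Inserting this in \eqref{eq:U2d} proves the lemma.
\end{proof}

We now let $\lambda$ and $\rho$ depend on one complex variable, with $\rho$ moving much faster than $\lambda$.

\begin{proposition}\label{prop:four}
For every $f\in\Pd_d$,
\[
|\En_4(f)|\le6e^5\,d\sqrt{\log(ed)}\;\|f\|_{L^4}^4 .
\]
\end{proposition}

\begin{proof}
Suppose first that $f$ is real-valued and $\|f\|_{L^4}=1$. Let $K>0$, to be chosen later. Consider the entire family of bilinear operators
\[
T_z=\Pi_{e^z,\,e^{-Kz}}:\ L^4\times L^4\to L^2 ,
\]
and put $u(z)=\log\|T_z(f,f)\|_{L^2}^2$. For real $t$ the mean of $T_t(f,f)$ is $\sum_Ae^{t|A|}\widehat f(A)^2>0$, so $T_t(f,f)\neq0$.

We have $u(0)=0$. By \eqref{eq:Pi} and Proposition~\ref{prop:bonami},
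\[
\|T_1(f,f)\|_{L^2}\le\sum_S(e-1)^{|S|}\|\partial_Sf\|_{L^4}^2
\le3^d\sum_Ae^{|A|}\widehat f(A)^2\le(3e)^d ,
\]
so $u(1)\le5d$. Next, $T_{t+iy}=e^{-iKyL}\,\Pi_{e^te^{iy},\,e^{-Kt}}$, and $e^{-iKyL}$ is unitary on $L^2$. Hence Lemma~\ref{lem:main} gives
\[
u(t+iy)\le u(t)+\frac{d}{1+2K}\,\frac{y^2}{2t},\qquad t>0,\quad y\in\RR .
\]
We may thus apply Lemma~\ref{lem:convex}, which yields
\begin{equation}\label{eq:ut}
u(t)\le5dt+\frac{dt}{1+2K}\log\frac1t,\qquad 0<t\le1 .
\end{equation}

By \eqref{eq:Pi}, we have $\Pi_{e^t,1}(f,f)\ge t|\nabla f|^2$ pointwise. Also $\Pi_{e^t,1}(f,f)=e^{KtL}T_t(f,f)$, and $e^{KtL}$ has norm at most $e^{2Kdt}$ on $\Pd_{2d}\subset L^2$. Combining these facts with \eqref{eq:ut}, we obtain
\[
t^2\|\nabla f\|_{L^4}^4\le\exp\Big\{dt\Big(5+4K+\frac{\log(1/t)}{1+2K}\Big)\Big\}.
\]
Choose $K=\sqrt{\log(ed)}\ge1$ and $t=1/(dK)$. Then $\log(1/t)\le2K^2$, so the expression in braces is at most $10$. By homogeneity, $\|\nabla f\|_{L^4}^2\le e^5dK\|f\|_{L^4}^2$ for all real-valued $f\in\Pd_d$. Applying this to the real and imaginary parts, we get
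\[
\|\nabla f\|_{L^4}^2\le2e^5dK\,\|f\|_{L^4}^2\qquad\text{for all }f\in\Pd_d .
\]

Finally, the differential of $a\mapsto a|a|^2$ has norm $3|a|^2$. Integrating it along the segment from $b$ to $a$ gives $|Q_4(a,b)|\le\frac32|a-b|^2(|a|^2+|b|^2)$. Since $|f(x)-f(x^j)|=2|\partial_{\{j\}}f(x)|$, it follows from \eqref{eq:edges} that
\[
|\En_4(f)|\le3\int|f|^2|\nabla f|^2\,d\mu\le3\|f\|_{L^4}^2\|\nabla f\|_{L^4}^2 .
\]
This completes the proof.
\end{proof}

For general exponents we use a second analytic family. The next lemma is \eqref{eq:EI} applied to a product. We include a proof, which follows the conformal mapping argument of \cite{EI1,EI2} but does not need complex hypercontractivity.

\begin{lemma}\label{lem:product}
Let $m\ge1$ be an integer, $m<p<\infty$, and $r=p/m$. Then for $f_1,\dots,f_m\in\Pd_d$,
\[
\|L(f_1\cdots f_m)\|_{L^r}\le3\,(2md)^{\alpha_r}\prod_{i=1}^m\|f_i\|_{L^p}.
\]
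\end{lemma}

\begin{proof}
Assume that $\|f_i\|_{L^p}=1$ for all $i$, and write $D=md$ and $\alpha=\alpha_r\in[1,2)$. Consider
\[
G(\zeta)=(1+\zeta)^{-L}(f_1\cdots f_m).
\]
This is an $L^r$-valued rational function. It is bounded at infinity, and its only possible pole is at $-1$, of order at most $D$.

Let $\Sigma$ be the closed sector $|\arg\zeta|\le\frac\pi2-\arcsin|1-2/r|$. By Lemma~\ref{lem:powers}(a) and \eqref{eq:flow}, $e^{-zL}$ is a contraction on $L^r$ for $z\in\Sigma$. If $\zeta\in\Sigma\setminus\{0\}$, then
\[
\log(1+\zeta)=\int_0^1(\zeta^{-1}+s)^{-1}\,ds\in\Sigma ,
\]
because $\Sigma$ is a convex cone that is stable under inversion. By H\"older's inequality, $\|G\|_{L^r}\le1$ on $\Sigma$.

The map $\eta\mapsto-\eta^{\alpha}$ takes the right half-plane conformally onto $\CC\setminus\Sigma$, and sends $1$ to $-1$. Hence
\[
H(\eta)=\Big(\frac{1-\eta}{1+\eta}\Big)^{D}G(-\eta^\alpha)
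\]
is analytic and bounded in the right half-plane and continuous on its closure. Its norm is at most $1$ on the imaginary axis, and thus everywhere, by Lemma~\ref{lem:poisson}. Consequently, on the circle $|\zeta|=(2D)^{-\alpha}$,
\[
\|G(\zeta)\|_{L^r}\le\Big(\frac{2D+1}{2D-1}\Big)^D\le3 .
\]
Since $G'(0)=-L(f_1\cdots f_m)$, Cauchy's estimate gives the result.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $2\le p<\infty$ and $d\ge1$. Let $\Lambda(p,d)$ be the constant in \eqref{eq:def} and $\beta_p$ the exponent in \eqref{eq:beta}. There is a constant $C_p$, depending only on $p$, such that the following hold.
\begin{enumerate}
\item[\textup{(i)}] If $p\equiv2\pmod4$, then $d\le\Lambda(p,d)\le4p\,d$.
\item[\textup{(ii)}] If $p\equiv4\pmod8$, then $d\le\Lambda(p,d)\le C_p\,d\sqrt{\log(ed)}$.
\item[\textup{(iii)}] For every $p$, one has $\Lambda(p,d)\le C_p\,d^{\,\beta_p}\log(ed)$. The logarithm can be omitted if $|p-2m|\le1$ for some odd integer $m$.
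\end{enumerate}
In particular, $\log\Lambda(p,d)/\log d\to1$ as $d\to\infty$ for every even integer $p$.
\end{theorem}

\begin{proof}
The lower bounds follow by taking $f=W_{\{1,\dots,d\}}$. For the upper bounds, let $f\in\Pd_d$ with $\|f\|_{L^p}=1$. In each case we choose an integer $m$ and put $r=p/m$, $\delta=1-2/r$, and $g=f^{[m]}$. Then $g\in\Pd_{md}$ and $\|g\|_{L^r}=1$.

\medskip
\noindent{\bf Case I}: $p=2m$ with $m$ odd.

Here $r=2$ and $\delta=0$, and $\En_2(g)\le md$ by Parseval's identity. Lemma~\ref{lem:powers}(c) gives $|\En_p(f)|\le\sqrt5\,md$. By Lemma~\ref{lem:range}(a),
\[
\Lambda(p,d)\le e\sqrt5\,md\le4pd .
\]

\medskip
\noindent{\bf Case II}: $p=4m$ with $m$ odd.

Now $r=4$ and $\delta=1/2$. By Lemma~\ref{lem:powers}(c) and Proposition~\ref{prop:four},
\[
|\En_p(f)|\le3\,|\En_4(g)|\le18e^5\,md\sqrt{\log(emd)} .
\]
Lemma~\ref{lem:range}(a) yields (ii).

\medskip
\noindent{\bf Case III}: $p\ge2$ is arbitrary.

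Let $m\ge1$ be an integer with $|p-2m|\le1$, chosen odd if possible. Then $m<p$ and $|\delta|=\textup{dist}(p,2\ZZ)/p\le1/3$, so that $\alpha_r=\beta_p$. By H\"older's inequality and Lemma~\ref{lem:product},
\[
\real\En_r(g)\le\|Lg\|_{L^r}\le3(2md)^{\beta_p}.
\]
Put $b=9(2md)^{\beta_p}$, and note that $b\ge d$. If $m$ is odd, Lemma~\ref{lem:powers}(c) gives $|\En_p(f)|\le b$, and Lemma~\ref{lem:range}(a) gives $\Lambda(p,d)\le eb$. If $m$ is even, Lemma~\ref{lem:powers}(b) gives $|\imag\En_p(f)|\le b$, and Lemma~\ref{lem:range}(b) gives $\Lambda(p,d)\le e^6b\log(eb)$. This proves (iii).

The last assertion follows from (iii) and the bound $\Lambda(p,d)\ge d$, since $\beta_p=1$ for even $p$.
\end{proof}

The bound \eqref{eq:EI} corresponds to the choice $m=1$ in Case III, where the sector of analyticity on $L^p$ determines the exponent. Passing to a multilinear family moves the target space close to $L^2$, where this sector is almost a half-plane. At $p=4$, for instance, $d^{4/3}$ is replaced by $d\sqrt{\log(ed)}$.

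\section{A gradient estimate on the Hamming cube}\label{sec4}

Freud's inequality, in the form given in \cite{EI1}, states that
\[
\|P'\|_{L^p(\gamma)}\le C\sqrt{d/p}\;\|P\|_{L^p(\gamma)},\qquad 1\le p<\infty,
\]
for polynomials $P$ of degree at most $d$ on the line, where $\gamma$ is the standard Gaussian measure. In this section we derive its discrete counterpart, together with a lower bound for the heat semigroup. For $k\ge1$ we write $|\nabla^kf|^2=\sum_{|S|=k}|\partial_Sf|^2$.

\begin{proposition}\label{prop:freud}
Let $2\le p<\infty$ and $f\in\Pd_d$, and put $\Lambda=\Lambda(p,d)$. Then for $1\le k\le d$ and $t\ge0$,
\begin{equation}\label{eq:freud}
\|\nabla^kf\|_{L^p}\le\Big(\frac{e\Lambda}{k}\Big)^{k/2}\|f\|_{L^p},\qquad
\|e^{-tL}f\|_{L^p}\ge e^{-\Lambda t}\|f\|_{L^p}.
\end{equation}
In particular, if $p\equiv2\pmod4$, then
\[
\|\nabla f\|_{L^p}\le4\sqrt{pd}\;\|f\|_{L^p},\qquad
\|e^{-tL}f\|_{L^p}\ge e^{-4pdt}\|f\|_{L^p}.
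\]
\end{proposition}

For $f=W_{\{1,\dots,d\}}$ one has $|\nabla^kf|^2=\binom dk\ge(d/k)^k$ and $e^{-tL}f=e^{-dt}f$. Thus, for $p\equiv2\pmod 4$, the dependence on $d$ in these estimates is optimal.

\begin{proof}[Proof of Proposition \ref{prop:freud}]
Expanding the exponential shows that $e^{tL}$ has norm at most $e^{\Lambda t}$ on $\Pd_d\subset L^p$. This is the second inequality in \eqref{eq:freud}.

For the first one, let $h=e^{tL}f$. Since $|A|+|A'|-|A\sd A'|=2|A\cap A'|$, Definition~\ref{def:Pi} and \eqref{eq:Pi} give
\[
e^{-tL}\big(|h|^2\big)=\Pi_{e^{2t},1}(f,\overline f)=\sum_S(e^{2t}-1)^{|S|}|\partial_Sf|^2\ge(2t)^k|\nabla^kf|^2 .
\]
The operator $e^{-tL}$ is convolution with a probability measure, hence a contraction on $L^{p/2}$. Therefore
\[
(2t)^k\|\nabla^kf\|_{L^p}^2\le\|h\|_{L^p}^2\le e^{2\Lambda t}\|f\|_{L^p}^2 ,
\]
and we choose $2t=k/\Lambda$. The last assertion follows from Theorem~\ref{thm:main}(i).
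\end{proof}

\begin{remark}
Parts \textup{(i)} and \textup{(iii)} of Theorem~\ref{thm:main} hold, with the same constants, on any product of finite probability spaces. In that setting $L=\sum_j(I-E_j)$, where $E_j$ averages over the $j$th coordinate, and $\Pd_d$ is spanned by the functions of at most $d$ coordinates. Indeed, the proofs of these parts use only a symmetric representation such as \eqref{eq:edges}, the fact that $L$ has spectrum in $\{0,1,\dots,d\}$ on $\Pd_d$, and the stability of the spaces $\Pd_d$ under products and conjugation. Lemma~\ref{lem:main}, on the other hand, is specific to the uniform cube.

We do not know whether the factor $\sqrt{\log(ed)}$ is needed when $p=4$. In the proof of Proposition~\ref{prop:four} it comes from balancing the cost $Kd$ of undoing the fast parameter against the loss $(d/K)\log(1/t)$ of convexity.
\end{remark}

\section{Appendix: Norms of analytic functions}\label{sec5}

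Let $F$ be an analytic function with values in a finite-dimensional normed space. Then $\log\|F\|$ is the suprem um of the subharmonic functions $\log|\ell(F)|$, taken over the linear functionals $\ell$ of norm one. Since $\|F\|$ is continuous, $\log\|F\|$ is subharmonic. We use this through the two lemmas below. The first is the half-plane form of the lemma of Hirschman \cite{Hirschman} that underlies Stein's interpolation theorem \cite{Stein}.

\begin{lemma}\label{lem:poisson}
Let $F$ take values in a finite-dimensional normed space. Assume that $F$ is bounded and continuous for $\real z\ge0$ and analytic for $\real z>0$. If $N$ is a bounded continuous function with $\log\|F(iy)\|\le N(y)$ for all real $y$, then
\[
\log\|F(t+i\tau)\|\le\frac1\pi\int_{-\infty}^{\infty}\frac{t\,N(y)}{t^2+(y-\tau)^2}\,dy,\qquad t>0,\quad\tau\in\RR .
\]
\end{lemma}

\begin{proof}
For scalar $F$ this is the Poisson inequality for bounded analytic functions. In general, apply it to $\ell(F)$, where $\ell$ is a functional of norm one that attains the norm of $F(t+i\tau)$.
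\end{proof}

The second is a three lines theorem for the situation in which the maximum on a vertical line need not be attained on the real axis.

\begin{lemma}\label{lem:convex}
Let $F$ be an entire function with values in a finite-dimensional Hilbert space and without zeros on $[0,1]$. Put $u=\log\|F\|^2$. Suppose that for some $c\ge0$,
\[
u(t+iy)\le u(t)+\frac{c\,y^2}{2t},\qquad 0<t<1,\quad y\in\RR .
\]
Then
\[
u(t)\le(1-t)\,u(0)+t\,u(1)+c\,t\log\frac1t,\qquad 0<t\le1 .
\]
\end{lemma}

\begin{proof}
The function $u$ is smooth and subharmonic in a neighborhood of $[0,1]$. The hypothesis is an equality at $y=0$, so $\partial_y^2u\le c/t$ at each real point $t\in(0,1)$. By subharmonicity, $\partial_t^2u\ge-c/t$ there. Hence $t\mapsto u(t)+c\,t\log t$ is convex on $(0,1)$. It extends continuously to $[0,1]$, with values $u(0)$ and $u(1)$ at the endpoints, and the conclusion follows.
\end{proof}

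\end{document}
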